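\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\QQ}{\mathbf{Q}_{Q}(\mathbb{R}^{n})}
\newcommand{\Y}{\mathcal{Y}_{2}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Stationary multiple-valued functions and the Schwarz lemma]
{Continuity of two-dimensional stationary multiple-valued functions
via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 49Q20; Secondary 31A05, 35B65}
\keywords{Multiple-valued functions, weakly stationary-harmonic,
interior continuity, subharmonic functions, Schwarz lemma}

\begin{abstract}
A theorem of C.-C.~Lin states that a $\QQ$-valued Sobolev function on a planar
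domain is continuous if it is critical for the Dirichlet integral under both
domain-variations and range-variations.
We give a short proof.
After the usual reduction to the conformal case, we replace the distance to a
$Q$-point, which is a minimum over $Q!$ matchings, by the product over all
matchings.
The logarithm of this product is subharmonic, and the Schwarz lemma yields
continuity, indeed local H\"older continuity with exponent $1/Q!$.
\end{abstract}

\maketitle

\section{Introduction}

Multiple-valued functions were introduced by Almgren \cite{Alm00} as the linear
model for mass-minimizing integral currents near a branch point.
He showed that those which minimize the Dirichlet integral are H\"older
continuous in the interior; see De Lellis and Spadaro \cite{DS11} for a modern
account.
The proof compares a minimizer with competitors, so it does not apply to
functions that are only critical points.

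Lin \cite{Lin14} considered the critical points under both domain-variations and
range-variations, which he called \emph{weakly stationary-harmonic}, and proved
that they are continuous when the domain is two-dimensional.
Hirsch and Spolaor \cite{HS24} found a shorter, intrinsic proof.
They also obtained H\"older continuity, through higher integrability of the
gradient, and showed that range-variations alone do not imply continuity.
Another derivation of H\"older continuity, which takes the key lemma of
\cite{Lin14} as its input, is in \cite{Lin24}.
In higher dimensions, Bouafia, De Pauw and Wang \cite{BDW14} proved VMO
regularity and Lee \cite{Lee23} proved that every point is a Lebesgue point.
A recent preprint of Lee \cite{Lee26} obtains H\"older continuity in dimensions
$m\ge3$ by a much longer blow-up analysis.

The two planar proofs, \cite{Lin14} and \cite{HS24}, follow Gr\"uter
\cite{Gr81}.
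They combine a monotonicity formula on balls of the target with a lower density
bound and an oscillation estimate on circles.
Their monotonicity formula holds on a ball about $q\in\QQ$ only if the radius is
small compared with the gaps between the distinct points of $q$.
Most of the work goes into overcoming this restriction.
The points of $q$ are grouped into clusters at a sequence of scales, and the
formula is re-centered from each scale to the next
(the nested admissible balls of \cite{Lin14}; the combinatorial lemma of
\cite[Section 2.2]{HS24}).

In this article we prove Lin's theorem (Theorem \ref{thm:main}) without any of
these steps.
The proof has two parts.
The first is the same as in \cite{Lin14,HS24}, and goes back to Schoen
\cite{Sch84} and Gr\"uter \cite{Gr86}.
Domain-variations make the Hopf differential of $f=\sum_j[\![f_j]\!]$
holomorphic, so there is a harmonic $\R^2$-valued function $h$ for which
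$G=(f_1,\dots,f_Q,h)$ is conformal.

For the second part, recall from Beckenbach and Rad\'o \cite{BR33} that
$\log|X-a|$ is subharmonic when $X$ is a single-valued conformal harmonic map.
The distance between two $Q$-points is a minimum over permutations, and taking a
minimum destroys subharmonicity.
We take instead the product
\[
P=\prod_{\sigma}|G-\sigma a| ,
\]
where $\sigma$ runs over all permutations of the $Q$ sheets.
Its square is a symmetric polynomial in the sheets.
Range-variations show that the Laplacian of such a polynomial can be computed as
if each sheet were harmonic (Proposition \ref{prop:range}).
It follows that $\log P$ is subharmonic for every $a$, with no restriction on
scale (Lemma \ref{lem:key}).
If $a=G(w)$ for a typical point $w$, then $P$ vanishes to first order at $w$,
and the Schwarz lemma gives $P(x)\le C|x-w|$ with $C$ independent of $w$.
Since $P\ge\G(f,f(w))^{Q!}$, the theorem follows, with the explicit H\"older
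exponent $1/Q!$.

Two further debts should be recorded.
The local boundedness of $f$, and the equation for power sums of the sheets,
both used in Proposition \ref{prop:range}, appear in \cite{Lee23}.
Multiplying over all conjugates is a classical device for algebraic functions,
and a Schwarz lemma for the roots of a polynomial with holomorphic coefficients
was proved by Nokrane and Ransford \cite{NR01}.
To our knowledge, Lemma \ref{lem:key} and its use here are new.

\section{Preliminaries}

We identify $\R^2$ with $\mathbb{C}$ by $z=x_1+\ii x_2$, and write $\U_r(w)$ for
the open disc of radius $r$ about $w$.
Throughout, $\Omega\subset\R^2$ is open.
Let $\mathcal{P}_Q$ be the group of permutations of $\{1,\dots,Q\}$.
The set $\QQ$ of sums of $Q$ Dirac masses in $\R^n$ is a complete metric space
under
\[
\G\Big(\sum_j[\![y_j]\!],\sum_j[\![y'_j]\!]\Big)
=\min_{\sigma\in\mathcal{P}_Q}\Big(\sum_j|y_j-y'_{\sigma(j)}|^2\Big)^{1/2}.
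\]
Let $\boldsymbol\xi:\QQ\to\R^N$ be Almgren's bi-Lipschitz embedding.
The Sobolev space $\Y(\Omega,\QQ)$ consists of the functions $f$ with
$\boldsymbol\xi\circ f\in W^{1,2}(\Omega,\R^N)$.
Such an $f$ is \emph{strictly defined} if $\boldsymbol\xi\circ f(w)=y$ whenever
the mean of $|\boldsymbol\xi\circ f-y|$ over $\U_r(w)$ tends to $0$ with $r$.

We use the basic calculus of these functions, from \cite[Chapters 1--2]{DS11}.
One can write $f=\sum_j[\![f_j]\!]$ with $f_j$ measurable.
At almost every point $f$ has an approximate differential
$\sum_j[\![Df_j]\!]$, and
\[
Dir(f;\Omega)=\int_\Omega|Df|^2,\qquad\text{where }
|Df|^2:=\sum_j|Df_j|^2 .
\]
We also put $|f|^2:=\sum_j|f_j|^2$, and denote the two columns of $Df_j$ by
$\partial_1f_j$ and $\partial_2f_j$.
The chain rule holds sheet by sheet for composition with diffeomorphisms of the
domain and with smooth Lipschitz maps of $(x,f_j(x))$.
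In particular, for $q\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:chain}
\sum_jq(f_j)\in W^{1,2}_{\rm loc}(\Omega),\qquad
\partial_k\sum_jq(f_j)=\sum_jDq(f_j)\,\partial_kf_j .
\end{equation}
Moreover, a Sobolev function is differentiable in the $L^1$ sense almost
everywhere \cite[Section 6.1.2]{EG92}.
Applied to $\boldsymbol\xi\circ f$, this shows that for almost every
$w\in\Omega$
\begin{equation}\label{eq:good}
\frac1{\pi r^2}\int_{\U_r(w)}\G(f(x),f(w))\,dx=O(r)\qquad\text{as }r\to0 .
\end{equation}
The implied constant may depend on $w$.

Subharmonic functions are upper semicontinuous, and we allow the constant
$-\infty$.
A decreasing limit of subharmonic functions is then subharmonic.
If $u\in L^1_{\rm loc}$ and $\Delta u\ge0$ in the sense of distributions, then
the limit of the means of $u$ over shrinking discs is a subharmonic function
equal to $u$ almost everywhere.
See \cite[Chapter 2]{Ran95} and \cite[Section 4.1]{Hor90}.
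We need the following form of the Schwarz lemma (cf.\ \cite{BR33}).

\begin{lemma}[Schwarz Lemma]\label{lem:schwarz}
Let $u$ be subharmonic in $\U_R(w)$.
Suppose that $e^u\le M$ almost everywhere, where $M>0$, and that the mean of
$e^u$ over $\U_r(w)$ is $O(r)$ as $r\to0$.
Then
\[
e^{u(x)}\le M\,\frac{|x-w|}{R}\qquad\text{for }0<|x-w|<R .
\]
\end{lemma}

\begin{proof}
By the sub-mean value property and Jensen's inequality, $e^{u(x)}$ is at most
the mean of $e^u$ over any disc about $x$ contained in $\U_R(w)$.
Hence $e^u\le M$ everywhere, and for small $r=|x-w|>0$,
\[
e^{u(x)}\le\frac1{\pi r^2}\int_{\U_r(x)}e^u
\le\frac1{\pi r^2}\int_{\U_{2r}(w)}e^u\le C|x-w| .
\]
For $0<\theta<1$, the function $u(x)-\theta\log(|x-w|/R)$ is therefore
subharmonic in the punctured disc, tends to $-\infty$ at $w$, and has upper
limit at most $\log M$ at each point of $\partial\U_R(w)$.
By the maximum principle it is at most $\log M$.
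Let $\theta\to1$.
\end{proof}

\section{The interior continuity}

The following terminology is that of \cite{Lin14}.

\begin{definition}\label{def:WSH}
A function $f\in\Y(\Omega,\QQ)$ is \emph{weakly harmonic} if
\[
\frac{d}{ds}\Big|_{s=0}
Dir\Big(\sum_j[\![f_j+s\,\psi(\cdot,f_j)]\!];\Omega\Big)=0
\qquad\text{for all }\psi\in C_c^\infty(\Omega\times\R^n,\R^n).
\]
It is \emph{weakly Noether harmonic} if
\[
\frac{d}{ds}\Big|_{s=0}Dir\big(f\circ(\mathrm{id}+s\phi);\Omega\big)=0
\qquad\text{for all }\phi\in C_c^\infty(\Omega,\R^2).
\]
It is \emph{weakly stationary-harmonic} if both conditions hold.
\end{definition}

By the chain rule and a change of variables (see \cite[Section 3.1]{DS11}),
the two conditions read, respectively,
\begin{gather}
\int_\Omega\sum_j\big\langle Df_j:
D_x\psi(x,f_j)+D_y\psi(x,f_j)\,Df_j\big\rangle\,dx=0,
\label{eq:range}\\
\int_\Omega\Big(2\sum_j\langle Df_j:Df_j\,D\phi\rangle
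-|Df|^2\operatorname{div}\phi\Big)\,dx=0 .
\label{eq:domain}
\end{gather}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be open, and let $f\in\Y(\Omega,\QQ)$ be strictly
defined and weakly stationary-harmonic.
Then $f$ is continuous in $\Omega$.
In fact, $f$ is locally H\"older continuous with exponent $1/Q!$.
\end{theorem}

For the rest of the proof, $f$ is as in the theorem and $U\subset\Omega$ is an
open disc.

\subsection{The domain-variations}

The following proposition is known \cite{Sch84,Gr86,Lin14,HS24}.
We include its short proof.

\begin{proposition}\label{prop:domain}
There is a harmonic function $h:U\to\R^2$ such that the vectors
\[
G_k:=(\partial_kf_1,\dots,\partial_kf_Q,\partial_kh)\in\R^{nQ+2},
\qquad k=1,2,
\]
are orthogonal and of equal length almost everywhere in $U$.
\end{proposition}

\begin{proof}
Let
\[
\varphi=\sum_j\Big(|\partial_1f_j|^2-|\partial_2f_j|^2
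-2\ii\langle\partial_1f_j,\partial_2f_j\rangle\Big)\in L^1(\Omega).
\]
If $\phi$ is regarded as complex-valued, the integrand in \eqref{eq:domain} is
$2\operatorname{Re}(\varphi\,\partial_{\bar z}\phi)$.
Testing with $\phi$ and with $\ii\phi$ gives $\partial_{\bar z}\varphi=0$ in the
sense of distributions, so $\varphi$ is holomorphic by Weyl's lemma.
Choose $H$ holomorphic in $U$ with $H'=-\varphi/4$, and set $h=\bar z+H$.
Then $h$ is harmonic, and
\[
|\partial_1h|^2-|\partial_2h|^2-2\ii\langle\partial_1h,\partial_2h\rangle
=4\,\partial_zh\;\partial_z\bar h=4H'=-\varphi .
\]
Thus $|G_1|^2-|G_2|^2-2\ii\langle G_1,G_2\rangle=0$.
\end{proof}

\subsection{The range-variations}

Fix this $h$ and put
\[
G:=(f_1,\dots,f_Q,h):U\to\R^{nQ+2}.
\]
The map $G$ is only measurable, and we do not claim that the $G_k$ are its weak
derivatives.
Write points of $\R^{nQ+2}$ as $Y=(y_1,\dots,y_Q,t)$, with $y_j\in\R^n$ and
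$t=(t_1,t_2)\in\R^2$.
Each $\sigma\in\mathcal{P}_Q$ defines an orthogonal map
$\sigma Y=(y_{\sigma(1)},\dots,y_{\sigma(Q)},t)$.
Call $\Phi:\R^{nQ+2}\to\R$ \emph{symmetric} if $\Phi(\sigma Y)=\Phi(Y)$ for all
$\sigma$ and $Y$.

Let $\mathcal{C}$ be the set of smooth symmetric functions $\Phi$ such that
$\Phi(G)\in W^{1,2}_{\rm loc}(U)$ and, in the sense of distributions,
\begin{equation}\label{eq:C}
\partial_k\big(\Phi(G)\big)=D\Phi(G)\,G_k,\qquad
\Delta\big(\Phi(G)\big)=\sum_{k=1}^2D^2\Phi(G)[G_k,G_k].
\end{equation}
These are the formulas that would hold if $G$ were a single-valued harmonic map.
By symmetry, no term in them depends on the labelling of the sheets.

\begin{proposition}\label{prop:range}
\begin{enumerate}
\item $G$ is locally essentially bounded in $U$.
\item If $\Phi^1,\dots,\Phi^m\in\mathcal{C}$ and $F\in C^\infty(\R^m)$, then
$F(\Phi^1,\dots,\Phi^m)\in\mathcal{C}$.
\item Every symmetric polynomial belongs to $\mathcal{C}$.
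\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $q\in C_c^\infty(\R^n)$.
Taking $\psi(x,y)=\eta(x)\nabla q(y)$ in \eqref{eq:range}, with
$\eta\in C_c^\infty(\Omega)$, and using \eqref{eq:chain}, we get
\begin{equation}\label{eq:sum}
\Delta\sum_jq(f_j)=\sum_{j,k}D^2q(f_j)[\partial_kf_j,\partial_kf_j].
\end{equation}
Apply this to $q(y)=\chi(y/L)|y|^2$, where $\chi\in C_c^\infty(\R^n,[0,1])$
equals $1$ near the origin.
These functions are bounded by $|y|^2$, and their Hessians are bounded
independently of $L$.
Letting $L\to\infty$, dominated convergence gives
\begin{equation}\label{eq:square}
\Delta|f|^2=2|Df|^2\ge0 .
\end{equation}
So $|f|^2$ agrees almost everywhere with a subharmonic function, which is
locally bounded above.
Since $h$ is smooth, (1) follows.

(2) By (1) and \eqref{eq:C}, the function $u=(\Phi^1(G),\dots,\Phi^m(G))$ lies
in $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$, and $\Delta u\in L^1_{\rm loc}$.
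Its mollifications are locally uniformly bounded and converge to $u$ almost
everywhere and in $W^{1,2}_{\rm loc}$, and their Laplacians converge to
$\Delta u$ in $L^1_{\rm loc}$.
Hence the classical identities
\[
\partial_kF(u)=DF(u)\,\partial_ku,\qquad
\Delta F(u)=DF(u)\,\Delta u+\sum_kD^2F(u)[\partial_ku,\partial_ku]
\]
pass to the limit.
Substituting \eqref{eq:C} for each $\Phi^\alpha$ gives \eqref{eq:C} for
$F(\Phi^1,\dots,\Phi^m)$.

(3) By (2), $\mathcal{C}$ is an algebra containing the constants.
It contains $t_1$ and $t_2$, because $h$ is harmonic.
It also contains $S[q]:=\sum_jq(y_j)$ for every polynomial $q$ on $\R^n$:
by (1) we may locally cut off $q$ without changing $q(f_j)$, and then
\eqref{eq:chain} and \eqref{eq:sum} are exactly \eqref{eq:C}.

It is classical that these functions generate all symmetric polynomials
(cf.\ \cite[Chapter II]{Weyl}).
To see it, let $S[q_1,\dots,q_m]$ be the sum of
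$q_1(y_{j_1})\cdots q_m(y_{j_m})$ over all $m$-tuples of distinct indices.
Then
\[
S[q_1,\dots,q_m,q]=S[q_1,\dots,q_m]\,S[q]
-\sum_{\alpha=1}^mS[q_1,\dots,q_\alpha q,\dots,q_m],
\]
so all these sums lie in $\mathcal{C}$, by induction on $m$.
A symmetric polynomial equals its average over $\mathcal{P}_Q$, and so it is a
linear combination of terms $t_1^{\beta}t_2^{\gamma}\,S[q_1,\dots,q_Q]$.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
For every $a\in\R^{nQ+2}$, the function
\[
\log\prod_{\sigma\in\mathcal{P}_Q}|G-\sigma a|
\]
agrees almost everywhere in $U$ with a subharmonic function.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the polynomial
$p_\varepsilon(Y)=\prod_\sigma(|Y-\sigma a|^2+\varepsilon)$ is symmetric and at
least $\varepsilon^{Q!}$.
By Proposition \ref{prop:range}, with $F\in C^\infty(\R)$ equal to $\log$ on
$[\varepsilon^{Q!},\infty)$, we have $\log p_\varepsilon\in\mathcal{C}$.
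Write $\rho_\sigma=|G-\sigma a|^2+\varepsilon$ and $\lambda=|G_1|=|G_2|$.
Then \eqref{eq:C} gives
\[
\Delta\big(\log p_\varepsilon(G)\big)
=\sum_\sigma\frac{4}{\rho_\sigma^2}
\Big(\lambda^2\rho_\sigma-\sum_{k=1}^2\langle G-\sigma a,G_k\rangle^2\Big).
\]
Since $G_1\perp G_2$, Bessel's inequality bounds the inner sum by
$\lambda^2|G-\sigma a|^2\le\lambda^2\rho_\sigma$.
Thus $\Delta(\log p_\varepsilon(G))\ge0$.
The subharmonic representatives of $\frac12\log p_\varepsilon(G)$, being limits
of means over discs, decrease at every point as $\varepsilon\downarrow0$.
Their limit is the required function.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Given $x_0\in\Omega$, choose $U$ and $R>0$ with
$\U_{2R}(x_0)\subset\subset U\subset\Omega$.
By Proposition \ref{prop:range}, there is $K>0$ such that $|G|\le K$ almost
everywhere in $\U_{2R}(x_0)$.
Let $A$ be the set of points $w\in\U_R(x_0)$ at which $|G(w)|\le K$ and
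\eqref{eq:good} holds.
It has full measure in $\U_R(x_0)$.

Fix $w\in A$ and put
\[
P(x)=\prod_{\sigma\in\mathcal{P}_Q}|G(x)-\sigma G(w)| .
\]
For almost every $x\in\U_{2R}(x_0)$, each factor is at most $2K$, and the
smallest factor equals
$\big(\G(f(x),f(w))^2+|h(x)-h(w)|^2\big)^{1/2}$.
Therefore $P\le(2K)^{Q!}$ and
\[
\G(f(x),f(w))^{Q!}\le P(x)\le
(2K)^{Q!-1}\big(\G(f(x),f(w))+|h(x)-h(w)|\big).
\]
By the upper bound and \eqref{eq:good}, the mean of $P$ over $\U_r(w)$ is
$O(r)$.
By Lemma \ref{lem:key}, we may apply Lemma \ref{lem:schwarz} to the subharmonic
representative of $\log P$, and we find
\[
P(x)\le(2K)^{Q!}\,\frac{|x-w|}{R}
\]
for almost every $x\in\U_R(w)$.
Where $|x-w|\ge R$, this already follows from $P\le(2K)^{Q!}$.
The lower bound for $P$ now gives
\begin{equation}\label{eq:holder}
\G(f(x),f(w))\le2K\Big(\frac{|x-w|}{R}\Big)^{1/Q!}
\end{equation}
for almost every $x\in\U_R(x_0)$.

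By \eqref{eq:good}, every point of $A$ is a Lebesgue point of $f$.
Averaging \eqref{eq:holder} over small discs about such a point shows that
\eqref{eq:holder} holds for all $x,w\in A$.
Hence $f|_A$ extends to a function $\tilde f$ on $\U_R(x_0)$ that satisfies
\eqref{eq:holder} for all $x$ and $w$.
As $\tilde f$ is continuous and equals $f$ almost everywhere, and $f$ is
strictly defined, $f=\tilde f$ at every point of $\U_R(x_0)$.
\qed

\begin{remark}
\upshape
The proof gives a uniform estimate.
If $\Omega=\U_1(0)$, then
\[
\G(f(x),f(w))\le C\,\|f\|_{L^2(\U_1(0))}\,|x-w|^{1/Q!}
\qquad\text{for }x,w\in\U_{1/4}(0),
\]
with $C$ independent of $n$ and $Q$.
Indeed, multiply $f$ by a constant so that $\|f\|_{L^2}=1$.
Then \eqref{eq:square} bounds $|f|$ on $\U_{1/2}(0)$ and $Dir(f;\U_{3/4}(0))$
by absolute constants.
Since $\varphi$ is holomorphic and $|\varphi|\le|Df|^2$, the function $h$ with
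$H(0)=0$ is also bounded by an absolute constant on $\U_{1/2}(0)$.
Now use \eqref{eq:holder} with $R=1/4$.

The Dirichlet-minimizing function $z\mapsto\sum_{\zeta^Q=z}[\![\zeta]\!]$
(see \cite[2.20]{Alm00}) shows that no exponent larger than $1/Q$ is possible
when $n\ge2$.
So $1/Q!$ is optimal for $Q=2$.
We do not claim that it is optimal for $Q\ge3$.
\end{remark}

\end{document}
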